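\documentclass[peerreview,draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,algorithmic,algorithm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Exact Linear Programming Decoding of LDPC Codes in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear programming (LP) decoding of low-density parity-check (LDPC) codes can be analyzed at finite block lengths, and it certifies its successes as maximum-likelihood (ML) decisions. Its drawback is its cost. The known implementations whose running time is provably close to that of message passing either solve the LP only approximately or need additional properties of the Tanner graph.

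This paper shows that, at every noise level below its own threshold, LP decoding can be performed exactly in nearly linear time. Consider any Tanner graph with $n$ variable nodes of degree at most $d_v$, in which every check node has degree at least three. We give a deterministic algorithm that, whenever a codeword is the LP optimum with a margin of $\delta$ per bit, finds this codeword and a dual proof of its optimality in $O(d_v n\delta^{-2}\log^3(n/\delta))$ operations. No assumption is made on girth, expansion, or randomness of the graph. Consequently, every such family of LDPC codes with bounded $d_v$ can be decoded up to its LP threshold, with an ML certificate, in $O(n\log^3 n)$ time on the binary symmetric channel and in $O(n\log^4 n)$ expected time on the Gaussian channel. On the binary symmetric channel, the same method solves the LP to within a factor $1+\epsilon$ for every received word. Finally, we show that without a margin the certification problem is as hard as general linear feasibility.
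\end{abstract}

\section{Introduction}
Low-density parity-check (LDPC) codes \cite{Gallager} owe their place in practice to iterative message-passing (IMP) decoders, whose cost per iteration is linear in the block length $n$. These decoders are well understood for long random codes \cite{RU}. Much less can be proved about them on a given Tanner graph, and they give no guarantee that a codeword they output is the most likely one.

The linear programming (LP) decoder of Feldman, Wainwright, and Karger \cite{FWK} has complementary strengths. Its behavior on any finite graph is determined by a single polytope \cite{VK}, and an integral solution is always a maximum-likelihood (ML) codeword. It provably corrects a constant fraction of errors on expanders, random graphs, and graphs of large girth \cite{FMSSW,DDKW,ADS}. However, it has to solve a linear program with $n$ variables, and for this the general-purpose solver of \cite{CLS}, for example, needs time comparable to that of multiplying two $n\times n$ matrices. A basic question is therefore whether LP decoding, with its certificate, can be made about as fast as message passing.

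One line of work on this question adapts classical solvers to the decoding problem. Taghavi and Siegel \cite{TS} generate the constraints adaptively. Taghavi, Shokrollahi, and Siegel \cite{TSS} show that one constraint per check node suffices at each stage, and they design preconditioners for a sparse interior-point method. These decoders are exact, but no nearly linear bound on their running time has been established.

A second line uses iterative methods. Building on the dual ascent of Vontobel and Koetter \cite{VKlow}, Burshtein \cite{Burshtein} obtained, in linear time, a feasible point whose cost is within $\epsilon n$ of the optimum. Barman \emph{et al.} \cite{Barman} give a bound of the same form for the alternating direction method of multipliers. An error of $\epsilon n$ determines neither the codeword nor a certificate, and removing the remaining bit errors by a second decoder requires a suitable graph, such as an expander. Restarted primal-dual methods converge geometrically \cite{AHLL,Xiong}, but at a rate that depends on the dual solution as well as on the primal one. In LP decoding, the dual solution may be forced to have entries polynomial in $n$ \cite{BGU}.

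A third line certifies optimality in special situations. Xu and Hassibi \cite{XH} obtain an ML certificate in $O(n^2)$ time for expander codes. The weighted min-sum decoders of Arora \emph{et al.} \cite{ADS} and of Halabi and Even \cite{HE} efficiently find and certify a codeword that is \emph{locally optimal}. Local optimality is a sufficient condition for LP optimality, and the bounds on its probability in these papers are for graphs of large girth. To our knowledge, no nearly linear time algorithm was known that matches the LP decoder on general LDPC codes.

In this paper, we give such an algorithm. Its only requirement on the input is that the optimal codeword have a \emph{margin} $\delta$: moving away from it within the polytope must cost at least $\delta$ per unit of $\ell_1$ distance. It then returns the codeword and a dual certificate in $O(d_v n\delta^{-2}\log^3(n/\delta))$ operations, where $d_v$ is the largest variable degree. The check degrees must be at least three and are otherwise arbitrary. The margin is the primal form of the ``LP excess'' of Bazzi, Ghazi, and Urbanke \cite{BGU}, who showed that an arbitrarily small reduction of the noise produces a constant excess. It follows that the new decoder has the same threshold as the LP decoder.

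The algorithm maintains a feasible point of the LP and moves units of dual flow, which we call tokens, through the Tanner graph. Two facts make it fast. First, tokens travel along constraints that are exactly tight, so the error in the analysis does not grow with the distance they travel. Second, a token that crosses a check node of degree at least three creates at least one more token, while only $n$ tokens per round can be absorbed on average. The amortized work per round is therefore nearly linear, however large the flow through individual edges becomes.

Several ingredients come from earlier work. The certificate is the hyperflow form \cite{DDKW} of the dual witness of \cite{FMSSW}, and the duplication of flow at check nodes was used in \cite{BGU} to bound the weights of hyperflows. Our potential function is of the kind used for mirror descent \cite{NY}. The interplay of labels and tokens is modeled on the push-relabel method \cite{GT}, and charging errors to the growth of labels resembles the analysis of real-time search \cite{Korf}.

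Section II reviews LP decoding and defines margins and certificates. Section III describes the token algorithm and bounds its work, and Section IV proves that it converges geometrically. Section V presents the exact decoder and its consequences, and Section VI concludes the paper.

\section{LP Decoding}
\subsection{Notation}
A binary linear code of length $n$ is given by a Tanner graph with $n$ variable nodes and $m$ check nodes, where $m$ is at most polynomial in $n$. Redundant checks are allowed. We use $i,i',a$ for variable nodes and $j$ for check nodes, and $\cN(\cdot)$ denotes the set of neighbors of a node. The largest degree of a variable node is $d_v$. \emph{Throughout the paper, every check node $j$ has degree $d_j\geq 3$.}

A word $h\in\{0,1\}^n$ \emph{satisfies} check $j$ if $\sum_{i\in\cN(j)}h_i$ is even. For $z\in[0,1]^n$, we write $z\oplus h$ for the vector with entries $|z_i-h_i|$. Running times count arithmetic operations and comparisons. The sizes of the numbers involved are given in Remark \ref{rem:bits}.

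\subsection{LP Relaxation of ML Decoding}
Let $\gamma$ be the vector of log-likelihood ratios, or any positive multiple of it. An ML codeword minimizes $\gamma^Tu$ over the code. The LP decoder \cite{FWK} minimizes $\gamma^Tu$ over the \emph{fundamental polytope} $\cP$, which consists of the points $u\in[0,1]^n$ that obey the \emph{parity inequalities}
\begin{equation}\label{parity}
\sum_{i\in\cV}(1-u_i)+\sum_{i\in\cN(j)\setminus\cV}u_i\geq1
\qquad\text{for all $j$ and all $\cV\subseteq\cN(j)$ of odd size.}
\end{equation}
The integral points of $\cP$ are the codewords. We say that LP decoding \emph{succeeds} if the transmitted codeword is the unique minimizer. The \emph{fundamental cone} $\cK$ \cite{VK} is the set of vectors $v\geq0$ such that
\begin{equation}\label{cone}
v_i\leq\sum_{i'\in\cN(j)\setminus\{i\}}v_{i'}\qquad\text{for all $j$ and all $i\in\cN(j)$.}
\end{equation}

The following lemma describes $\cP$ relative to a hard decision. It is a version of the observation behind the search for violated inequalities in \cite[Algorithm 2]{TSS}.

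\begin{lemma}\label{lem:fold}
Let $h\in\{0,1\}^n$.
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item If $z\in\cP$, then $z'=z\oplus h$ obeys (\ref{cone}) at every check satisfied by $h$, and $\sum_{i\in\cN(j)}z'_i\geq1$ at every other check $j$.
\item If $v\in\cK\cap[0,\frac12]^n$, and $\sum_{i\in\cN(j)}v_i\geq1$ at every check $j$ not satisfied by $h$, then $v\oplus h\in\cP$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Substituting $u=v\oplus h$ turns the inequalities (\ref{parity}) of check $j$ into inequalities of the same form in $v$. The sets $\cV$ now have odd size if $h$ satisfies $j$, and even size otherwise. Taking $|\cV|=1$ or $\cV=\emptyset$ gives a). If $v\in[0,\frac12]^n$, all inequalities with $|\cV|\geq2$ hold automatically, which gives b).
\end{IEEEproof}

The same substitution shows that, for a codeword $c$, the map $z\mapsto z\oplus c$ takes $\cP$ onto itself.

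\subsection{Margins and Certificates}
\begin{definition}
A codeword $c$ has \emph{margin} $\delta>0$ for the cost vector $\gamma$ if
\[
\gamma^T(z-c)\geq\delta\|z-c\|_1\qquad\text{for all }z\in\cP.
\]
\end{definition}
Since $\cP$ has finitely many vertices, $c$ is the unique LP optimum if and only if it has some positive margin.

\begin{definition}[\cite{FMSSW,DDKW}]
A \emph{hyperflow} for a codeword $c$ and a cost vector $\gamma$ is an assignment of numbers $f_{i,j}\geq0$ to the edges of the Tanner graph such that, for every $i$,
\begin{equation}\label{hyperflow}
(-1)^{c_i}\gamma_i+\sum_{j\in\cN(i)}\Big(f_{i,j}-\sum_{i'\in\cN(j)\setminus\{i\}}f_{i',j}\Big)>0.
\end{equation}
\end{definition}

These conditions can be verified in $O(d_vn)$ time. We recall why they form a certificate.

\begin{lemma}[\cite{FMSSW,DDKW}]\label{lem:cert}
If a hyperflow for $c$ and $\gamma$ exists, then $c$ is the unique LP optimum, and hence the unique ML codeword.
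\end{lemma}
\begin{IEEEproof}
Let $z\in\cP\setminus\{c\}$ and $z'=z\oplus c$. Multiplying (\ref{hyperflow}) by $z'_i$ and summing over $i$ gives
\[
\gamma^T(z-c)>\sum_{j}\sum_{i\in\cN(j)}f_{i,j}\Big(\sum_{i'\in\cN(j)\setminus\{i\}}z'_{i'}-z'_i\Big).
\]
The right-hand side is nonnegative by Lemma \ref{lem:fold}a).
\end{IEEEproof}

\section{A Token Algorithm on the Fundamental Polytope}
The algorithm in this section takes a cost vector $g\in[-1,1]^n$ and an integer $k\geq35$. It proceeds in rounds, each of which acts as a mirror descent step of size $\eta=1/k$.

\subsection{Levels and States}
Let
\[
F=k^2,\qquad B=(nk)^6,\qquad \varphi(y)=\max\{F,\lceil(1-\eta)y\rceil\}.
\]
Define $b_0=B$ and $b_{\ell+1}=\varphi(b_\ell)$, so that $b_1=(1-\eta)B$. This sequence of integers decreases strictly until it reaches $F$, and it is constant afterwards. Let $L$ be the first index with $b_L=F$, and put $\Lambda=L+k+7$. We have
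\begin{equation}\label{table}
b_\ell\geq(1-\eta)^\ell B\quad(\ell\geq0),\qquad b_\ell\leq(1-\eta)^{\ell-2}B\quad(0\leq\ell\leq L).
\end{equation}
The first bound is immediate. For $\ell<L$, induction gives $b_\ell\leq(1-\eta)^\ell B+k$. Since $k<\eta b_\ell$, this implies $b_\ell\leq(1-\eta)^{\ell-1}B$. Together with $b_L<b_{L-1}$, this proves the second bound. In particular, $L\leq2+6k\ln(nk)$, and
\begin{equation}\label{Lambda}
\Lambda\leq7k\ln(nk)\leq nk^2.
\end{equation}

A \emph{state} consists of an integer \emph{cap} $\beta$ and, for each variable node $i$, a bit $h_i$, an integer \emph{label} $y_i$, a \emph{level} $\ell_i\in\{0,\ldots,L\}$, and a real \emph{load} $e_i$. Adding or removing a \emph{token} means changing a load by one, and a node is \emph{active} if $e_i\geq1$. We write $s_i=(-1)^{h_i}$ and $S_j=\sum_{i\in\cN(j)}y_i$. Checks are called satisfied or unsatisfied with respect to the current $h$.

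\begin{definition}\label{def:legal}
A state is \emph{legal} if the following conditions hold:
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item $b_1\leq\beta\leq B$, and $y_i\leq\beta$ for all $i$;
\item $b_{\ell_i+1}\leq y_i\leq b_{\ell_i}$ for all $i$;
\item $y\in\cK$;
\item $S_j\geq2\beta$ for every unsatisfied check $j$;
\item $|e_i|<3$ for all $i$.
\end{enumerate}
A legal state is \emph{settled} if $\beta=B$ and no node is active.
\end{definition}

A legal state represents the point
\begin{equation}\label{point}
u=v\oplus h,\qquad\text{where } v=y/(2\beta).
\end{equation}
By Lemma \ref{lem:fold}b), $u\in\cP$. Note that $v_i=\min\{u_i,1-u_i\}$.

We use two settled initial states, both with $\beta=B$ and zero loads. The \emph{central state} has $h_i=0$, $y_i=B$, and $\ell_i=0$ for all $i$, and it represents $(\frac12,\ldots,\frac12)$. The \emph{state at a codeword} $c$ has $h=c$, $y_i=F$, and $\ell_i=L$ for all $i$.

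\subsection{Description of a Round}
A round, given as Algorithm \ref{alg:round}, begins by shrinking all labels. On its own, this would make every bit more confident. Each node then receives a load that is larger the less its cost supports that confidence.

Active nodes are served by Algorithm \ref{alg:discharge}. A node tries to absorb a token by raising its label to the top of its level. If a check prevents this, the node pushes tokens to the other neighbors of that check. When no node is active, the cap is moved back toward $B$. If an unsatisfied check prevents this, it emits tokens to all its neighbors.

\begin{algorithm}
\caption{One Round with Cost Vector $g$}\label{alg:round}
\begin{algorithmic}[1]
\STATE Set $\beta\leftarrow b_1$ and, for all $i$, set $y_i\leftarrow\varphi(y_i)$, $\ell_i\leftarrow\min\{\ell_i+1,L\}$, $e_i\leftarrow e_i+1-s_ig_i$;
\WHILE{some node is active or $\beta<B$}
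\IF{some node is active}
\STATE Apply Algorithm \ref{alg:discharge} to an active node with the smallest label;
\ELSE
\STATE $\beta\leftarrow\min\big(\{B\}\cup\{\lfloor S_j/2\rfloor: j\text{ unsatisfied}\}\big)$;
\STATE \emph{Emission:} if $\beta<B$, choose an unsatisfied $j$ with $\lfloor S_j/2\rfloor=\beta$, and add a token to every node of $\cN(j)$;
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{algorithm}
\caption{Serving the Active Node $i$}\label{alg:discharge}
\begin{algorithmic}[1]
\STATE \emph{Raise:} $y^-\leftarrow y_i$; then $y_i\leftarrow\min\big(\{\beta,b_{\ell_i}\}\cup\{S_j-y_i:j\in\cN(i)\}\big)$;
\IF{$\ell_i\geq1$ and $y_i=b_{\ell_i}$}
\STATE \emph{Absorption:} $\ell_i\leftarrow\ell_i-1$, $e_i\leftarrow e_i-1$;
\ELSIF{$y_i=\beta$}
\STATE \emph{Flip:} $h_i\leftarrow1-h_i$, $e_i\leftarrow-e_i$;
\ELSE
\STATE \emph{Push:} choose $j\in\cN(i)$ with $S_j=2y_i$, and a node $a$ of largest label in $\cN(j)\setminus\{i\}$;
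\STATE Add a token to every node of $\cN(j)\setminus\{i,a\}$;
\STATE If $y_a<y^-$, also move one token from $i$ to $a$;
\ENDIF
\end{algorithmic}
\end{algorithm}

In a push, the $d_j-2$ nodes of $\cN(j)\setminus\{i,a\}$ are called \emph{side nodes}. The push is \emph{complete} if a token is moved from $i$ to $a$, and \emph{partial} otherwise. Partial pushes serve to prevent tokens from piling up at $a$.

\subsection{Properties}
\begin{lemma}\label{lem:legal}
Suppose that a round starts from a settled state. Then all its steps are well defined, and the state is legal after each of them. After line 1 of Algorithm \ref{alg:round}, neither the cap nor any label decreases. Flips occur only at level $0$, and pushes occur only through satisfied checks.
\end{lemma}
\begin{IEEEproof}
We refer to the conditions of Definition \ref{def:legal}, and first consider line 1 of Algorithm \ref{alg:round}. The map $\varphi$ is nondecreasing, which gives a) and b). It is also subadditive, so applying it to each coordinate preserves (\ref{cone}), which gives c). Condition d) follows from $\varphi(y)\geq(1-\eta)y$. Each load was less than $1$ and grows by an amount in $[0,2]$, which gives e).

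By d), line 6 of Algorithm \ref{alg:round} does not decrease $\beta$, and it keeps the state legal. An emission adds tokens only to inactive nodes, so it preserves e).

By a), b), and c), a raise does not decrease $y_i$. It respects the upper bounds on $y_i$ in these three conditions, and it can only help all other inequalities. After an absorption, $y_i$ is the lower endpoint of its new level, so b) still holds.

If $\ell_i\geq1$, then $y_i\leq b_{\ell_i}\leq b_1\leq\beta$, so $y_i=\beta$ leads to an absorption. Hence a flip has $\ell_i=0$. At a flip, c) gives $S_j\geq2y_i=2\beta$ for all $j\in\cN(i)$, so d) holds for the checks that become unsatisfied.

In the remaining case, $y_i<\beta$ and $y_i<b_{\ell_i}$ after the raise. The minimum in the raise was therefore attained at some check $j$, which now has $S_j=2y_i$. Since $S_j<2\beta$, this check is satisfied by d). The labels in $\cN(j)\setminus\{i\}$ sum to $y_i$, so every side node has label at most
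\[
y_i/2\leq b_{\ell_i}/2<b_{\ell_i+1}\leq y^-.
\]
Thus every node that receives a token has label less than $y^-$. As $y^-$ was the smallest label of an active node, all these nodes were inactive, and e) is preserved.
\end{IEEEproof}

The next theorem holds for every cost vector. It is the reason for the assumption $d_j\geq3$.

\begin{theorem}[Work bound]\label{thm:work}
A round that starts from a settled state ends in a settled state, after at most $n(L+9)$ emissions. Any $T$ consecutive rounds can be performed in $O(d_vn(L+T)\log n)$ time.
\end{theorem}
\begin{IEEEproof}
Consider any initial segment of the while-loop of one round. Let $A$ be the number of absorptions in it, and let $W$ be the sum of $d_j-2$ over its pushes and emissions. Each absorption lowers a level, so $A\leq nL$.

Call a node \emph{low} if its label is less than $2B/3$, and let $Q$ be the total load of the low nodes. Then $|Q|\leq3n$, and $Q$ changes as follows.
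\begin{itemize}
\item A push through $j$ increases $Q$ by at least $d_j-2$. Indeed, the side nodes have labels at most $B/2$, and a token that is moved from $i$ goes to a node with a smaller label.
\item An emission from $j$ increases $Q$ by at least $d_j-2$. Indeed, $S_j\leq2\beta+1<2B$, so at most two neighbors of $j$ are not low.
\item An absorption decreases $Q$ by at most $1$.
\item A flip does not change $Q$, because the label of the node is $\beta\geq2B/3$.
\item A raise changes $Q$ only if the node ceases to be low. This happens at most once per node in the round, and it decreases $Q$ by less than $3$.
\end{itemize}
It follows that
\begin{equation}\label{W}
W\leq9n+A.
\end{equation}
Since $d_j-2\geq1$, this bounds the number of pushes and emissions.

Next consider the total load of all nodes, which also lies in $[-3n,3n]$. A flip decreases it by at least $2$. Only pushes and emissions increase it, each by at most $d_j\leq3(d_j-2)$. Hence the number of flips is at most $3n+3W/2$. Every pass through the loop, except possibly the last, performs an absorption, a flip, a push, or an emission. The loop therefore terminates, and the final state is settled.

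Each level is increased at most once per round. So $T$ rounds contain at most $n(L+T)$ absorptions in total. By (\ref{W}), both the total number of passes and the total of $W$ are $O(n(L+T))$.

We store the sum $S_j$ and the parity of every check. We keep the active nodes in a binary heap ordered by label, and the unsatisfied checks in a binary heap ordered by $S_j$. These structures are rebuilt in $O(d_vn)$ time at the start of a round. A raise, an absorption, or a flip takes $O(d_v\log n)$ time, and a push or an emission at $j$ takes $O(d_j\log n)$ time. Summing these costs proves the theorem.
\end{IEEEproof}

\section{Analysis of Convergence}
We write $u^t$ and $v^t$ for the vectors (\ref{point}) after $t$ rounds, starting from an arbitrary settled state.

\subsection{The Potential Function}
Let $\kappa=-1/\ln(1-\eta)$, so that $k-1\leq\kappa\leq k$. For $p\in[0,1]$, put $\bar p=\min\{p,1-p\}$ and
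\[
\Omega(p)=\kappa\big(\bar p\ln(2\bar p)-\bar p\big),\qquad \Theta(p)=-\Omega'(p),
\]
with $\Omega(0)=\Omega(1)=0$. On $(0,1)$, the function $\Omega$ is continuously differentiable, and $\Omega''(p)=\kappa/\bar p$. In particular, $\Theta$ is decreasing. In a legal state, $\Theta(u_i)=s_i\kappa\ln(\beta/y_i)$.

We compare this quantity with
\[
\theta_i=s_i(\ell_i-e_i).
\]
Conditions a) and b) of Definition \ref{def:legal}, together with (\ref{table}), give $\ell_i-3\leq\kappa\ln(\beta/y_i)\leq\ell_i+1$. Hence, in every legal state,
\begin{equation}\label{track}
|\theta_i-\Theta(u_i)|\leq6,\qquad|\Theta(u_i)|\leq L+1.
\end{equation}

Fix a point $z\in\cP$, and define
\[
\Phi=\sum_{i=1}^n\big(\Omega(z_i)-\Omega(u_i)+\theta_i(z_i-u_i)\big),\qquad
\Psi=\Phi-(9+34\eta)\|v\|_1 .
\]
Let $\Psi^t$ be the value of $\Psi$ after $t$ rounds. The following lemma, proved in Appendix \ref{app:bounds}, shows that $\Psi$ behaves like a distance.

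\begin{lemma}\label{lem:bounds}
In every legal state, and for every $w\in\{0,1\}^n$,
\[
\|u-w\|_1-(k+6)\|z-w\|_1\leq\Psi\leq\Lambda\|u-z\|_1.
\]
\end{lemma}

The main estimate is the next lemma. Its error term is proportional to the distance of the current point from the nearest binary vector, apart from a negligible rounding term $\xi$. It does not depend on how many tokens pass through any node.

\begin{lemma}\label{lem:step}
Let $\xi=2n^2k^2/B$. For every $z\in\cP$ and every $t\geq1$,
\[
\Psi^t\leq\Psi^{t-1}-g^T(u^{t-1}-z)+34\eta\|v^{t-1}\|_1+\xi.
\]
\end{lemma}
\begin{IEEEproof}
For fixed $z$, the potential $\Phi$ is a function of the pair $(\theta,u)$. Absorptions and flips change neither $\theta$ nor $u$. For a flip, this is because $\ell_i=0$ and $u_i=\frac12$. We regard line 1 of Algorithm \ref{alg:round} as changing first $\theta$ and then $u$. Every other step changes only one of the two.

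\emph{Step 1: Changes of $\theta$.} Write $z'=z\oplus h$ for the current $h$. Adding a token to node $i$ changes $\theta_i$ by $-s_i$, and therefore changes $\Phi$ by $s_i(u_i-z_i)=v_i-z'_i$. Removing a token has the opposite effect. There are four cases.
\begin{itemize}
\item Line 1 adds $g_i$ to $\theta_i$ if $\ell_i<L$, and $g_i-s_i$ if $\ell_i=L$. In the latter case $v_i^{t-1}=F/(2B)$. So $\Phi$ changes by at most $-g^T(u^{t-1}-z)+nF/(2B)$.
\item A complete push from $i$ through $j$ changes $\Phi$ by
\[
\Big(\sum_{i'\in\cN(j)\setminus\{i\}}v_{i'}-v_i\Big)-\Big(\sum_{i'\in\cN(j)\setminus\{i\}}z'_{i'}-z'_i\Big).
\]
The first bracket is zero. The second is nonnegative by Lemma \ref{lem:fold}a), because $j$ is satisfied. So $\Phi$ does not increase.
\item A partial push increases $\Phi$ by at most the sum of $v_{i'}$ over the side nodes, which is $(y_i-y_a)/(2\beta)\leq(y_i-y^-)/(2\beta)$. This is the amount by which $v_i$ grew in the raise just before the push.
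\item An emission from $j$ changes $\Phi$ by $S_j/(2\beta)-\sum_{i\in\cN(j)}z'_i$. Since $S_j\leq2\beta+1$ and $j$ is unsatisfied, Lemma \ref{lem:fold}a) bounds this by $1/(2\beta)\leq1/B$.
\end{itemize}
By Theorem \ref{thm:work} and (\ref{Lambda}), the term $nF/(2B)$ and the contributions of all emissions add up to at most $nF/(2B)+n(L+9)/B\leq\xi$.

\emph{Step 2: Changes of $u$.} We have $\partial\Phi/\partial u_i=\Theta(u_i)-\theta_i$. A raise or a change of the cap joins two legal states with the same $\theta$. By (\ref{track}) and the monotonicity of $\Theta$, the derivative is at most $6$ in absolute value between them. In line 1, $\theta_i$ has just changed by at most $2$, so the same argument gives the bound $8$. In all cases, $\Phi$ changes by at most $8\sum_i|\Delta v_i|$, where $\Delta v_i$ is the change in $v_i$.

Let $R^+$ be the sum of all increases of coordinates of $v$ during the round, and let $R^-$ be the sum of all decreases. Then
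\[
R^+=R^-+\|v^t\|_1-\|v^{t-1}\|_1.
\]
Line 1 does not decrease any $v_i$, since $\varphi(y_i)\geq(1-\eta)y_i$, and neither does a raise. So $v_i$ decreases only when the cap grows. The cap grows monotonically from $(1-\eta)B$ to $B$, and meanwhile $y_i$ is at most its final value $2Bv_i^t$. Hence
\[
R^-\leq2B\|v^t\|_1\Big(\frac1{2(1-\eta)B}-\frac1{2B}\Big)\leq2\eta\|v^t\|_1.
\]

\emph{Step 3: Summation.} The partial pushes contribute at most $R^+$, and the changes of $u$ contribute at most $8(R^++R^-)$. Their total is at most
\[
9R^++8R^-\leq9\|v^t\|_1-9\|v^{t-1}\|_1+34\eta\|v^t\|_1.
\]
Adding the remaining terms of Step 1, and using the definition of $\Psi$, we obtain the lemma.
\end{IEEEproof}

\subsection{Geometric Convergence}
\begin{theorem}\label{thm:conv}
Suppose that the codeword $c$ has margin $\mu$ for $g$, where $68/k\leq\mu\leq1$. Then, from any settled initial state and for all $t\geq0$,
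\[
\|u^t-c\|_1<\Lambda e^{-\mu t/(2\Lambda)}\|u^0-c\|_1+\tfrac18.
\]
\end{theorem}
\begin{IEEEproof}
Take $z=w=c$. By Lemma \ref{lem:bounds}, $\|u^t-c\|_1\leq\Psi^t\leq\Lambda\|u^t-c\|_1$. Also, $\|v^t\|_1\leq\|u^t-c\|_1$ and $34\eta\leq\mu/2$. Lemma \ref{lem:step} and the margin therefore give
\[
\Psi^t\leq\Psi^{t-1}-\frac\mu2\|u^{t-1}-c\|_1+\xi\leq\Big(1-\frac{\mu}{2\Lambda}\Big)\Psi^{t-1}+\xi.
\]
It follows that $\Psi^t\leq e^{-\mu t/(2\Lambda)}\Psi^0+2\Lambda\xi/\mu$. By (\ref{Lambda}), the last term is at most $n^3k^5/(17B)<\frac18$.
\end{IEEEproof}

\section{LP Decoding in Nearly Linear Time}
\subsection{The Exact Decoder}
Algorithm \ref{alg:decode} runs the token algorithm twice. The first run finds the codeword. The second starts at this codeword, with slightly less favorable costs, and its pushes form the certificate.

\begin{algorithm}
\caption{Certified LP Decoding}\label{alg:decode}
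\begin{algorithmic}[1]
\STATE {\bf Input:} the Tanner graph, $\gamma\in[-1,1]^n$, and $\delta\in(0,1]$;
\STATE Set $k\leftarrow\lceil272/\delta\rceil$, compute $b_0,\ldots,b_L$, and set $T\leftarrow\lceil(4\Lambda/\delta)\ln(8n\Lambda)\rceil$;
\STATE Run $T$ rounds from the central state with $g=\gamma$, and let $\hat c$ be the final value of $h$;
\STATE If $\hat c$ is not a codeword, declare failure and stop;
\STATE Run $T$ rounds from the state at $\hat c$ with $g_i=\frac12\big(\gamma_i-(-1)^{\hat c_i}\delta/2\big)$;
\STATE Let $f_{i,j}$ be $2/T$ times the number of complete pushes from $i$ through $j$ in line 5;
\STATE If $f$ is a hyperflow for $\hat c$ and $\gamma$, output $(\hat c,f)$; otherwise, declare failure.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main theorem]\label{thm:main}
For every Tanner graph with check degrees at least three, every $\gamma\in[-1,1]^n$, and every $\delta\in(0,1]$, Algorithm \ref{alg:decode} has the following properties.
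\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item It runs in $O\big(d_vn\delta^{-2}\log^3(n/\delta)\big)$ time.
\item Any codeword that it outputs is the unique LP optimum and the unique ML codeword.
\item If a codeword $c$ has margin $\delta$ for $\gamma$, then it outputs $c$ together with a hyperflow.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
By (\ref{Lambda}), $L\leq T=O(\delta^{-2}\log^2(n/\delta))$, so a) follows from Theorem \ref{thm:work}. Part b) is Lemma \ref{lem:cert}. We prove c) in three steps.

\emph{Step 1: The first run finds $c$.} Theorem \ref{thm:conv}, with $\mu=\delta$ and $\|u^0-c\|_1=n/2$, gives $\|u^T-c\|_1<\frac14$. Since $|u_i^T-h_i|\leq\frac12$ for all $i$, we have $\hat c=c$.

\emph{Step 2: The second run has no flips.} The cost vector $g$ of line 5 lies in $[-1,1]^n$. For $z\in\cP$, it satisfies
\[
g^T(z-c)=\tfrac12\gamma^T(z-c)-\tfrac\delta4\|z-c\|_1\geq\tfrac\delta4\|z-c\|_1.
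\]
So $c$ has margin $\delta/4\geq68/k$ for $g$. Moreover, $\Lambda\|u^0-c\|_1=\Lambda nF/(2B)<\frac18$. By Theorem \ref{thm:conv}, $\|u^t-c\|_1<\frac14$ for all $t$.

If node $i$ were flipped in round $t$, its label would be at least $b_1$ at the end of that round. This would give $|u^t_i-c_i|\geq v_i^t\geq(1-\eta)/2>\frac14$, a contradiction. Hence $h=c$ throughout the run. In particular, all checks stay satisfied, and there are no emissions.

\emph{Step 3: The pushes form a hyperflow.} Fix $i$ and follow the quantity $\ell_i-e_i$. It starts at $L$, and it exceeds $-1$ in the final settled state. The start of a round increases it by at most $s_ig_i=(s_i\gamma_i-\delta/2)/2$. A complete push from $i$ increases it by $1$. A complete push from another node through a check adjacent to $i$ decreases it by $1$. No other step increases it. Therefore
\[
-1<L+\frac T2\Big[s_i\gamma_i-\frac\delta2+\sum_{j\in\cN(i)}\Big(f_{i,j}-\sum_{i'\in\cN(j)\setminus\{i\}}f_{i',j}\Big)\Big].
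\]
Thus the left-hand side of (\ref{hyperflow}) exceeds $\delta/2-2(L+1)/T$, which is nonnegative by the choice of $T$.
\end{IEEEproof}

\begin{remark}
The margin need not be known. If the LP has a unique integral optimum, trying $\delta=1,\frac12,\frac14,\ldots$ finds it within the time bound in a), evaluated at its actual margin.
\end{remark}

\begin{remark}\label{rem:bits}
Labels, caps, and check sums are integers of size at most $nB$. Each load is an integer combination of $1$ and $g_i$ with coefficients of size $O(T)$. So if $\gamma$ and $\delta$ are given with $O(\log(n/\delta))$ bits of precision, all computations are exact on words of $O(\log(n/\delta))$ bits.
\end{remark}

\subsection{Performance on Noisy Channels}
We now compare Algorithm \ref{alg:decode} with the LP decoder on a fixed code. On the binary symmetric channel (BSC), we use $\gamma_i=(-1)^{w_i}$, where $w$ is the received word. On the additive white Gaussian noise (AWGN) channel, the received values are $r_i=(-1)^{c_i}+\sigma\zeta_i$, with independent standard normal $\zeta_i$. Let $P_{\rm LP}(p)$ and $P_{\rm LP}(\sigma)$ be the probabilities that LP decoding does not succeed on these channels.

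The margin estimate in part a) below is the LP excess lemma of \cite[Theorem 8.1]{BGU}, for which we include a short primal proof. See \cite{BA} for its extension to other discrete channels.

\begin{theorem}\label{thm:channels}
Consider any Tanner graph with check degrees at least three, and let $0<\delta<\frac12$.
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item Let $p'=p+2\delta(1-p)<\frac12$. On the BSC with crossover probability $p$, Algorithm \ref{alg:decode} outputs the transmitted codeword with probability at least $1-P_{\rm LP}(p')/\delta$.
\item On the AWGN channel, let $\rho=\max\{1,\|r\|_\infty\}$, and run Algorithm \ref{alg:decode} with $r/\rho$ and $\delta/\rho$. It outputs the transmitted codeword with probability at least $1-P_{\rm LP}(\sigma/(1-\delta))$. For fixed $\sigma$, its expected running time is $O(d_vn\delta^{-2}\log^4(n/\delta))$.
\item If LP decoding corrects every pattern of at most $\tau$ bit errors, then Algorithm \ref{alg:decode} corrects every pattern of at most $\tau-\delta n$ bit errors.
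\end{enumerate}
\end{theorem}
\begin{IEEEproof}
By Theorem \ref{thm:main}, it is enough to show that the transmitted codeword $c$ has the required margin. By the symmetry $z\mapsto z\oplus c$, we may assume that $c=0$.

a) Suppose that the margin fails, so that $\gamma^Tz<\delta\|z\|_1$ for some $z\in\cP$. Form $\gamma'$ by changing each $+1$ in $\gamma$ to $-1$ independently with probability $2\delta$. Let $X$ be the sum of $z_i$ over the positions with $\gamma_i=1$, and let $Y$ be the sum over the changed positions. Then $\gamma'^Tz=\gamma^Tz-2Y$.

If $\gamma^Tz\leq0$, LP decoding fails on $\gamma'$. Otherwise $X>\|z\|_1/2$, so $\gamma^Tz<2\delta X$. Since $0\leq Y\leq X$ and $Y$ has mean $2\delta X$, we have $Y\geq\delta X$ with probability at least $\delta$, and then LP decoding again fails on $\gamma'$. Unconditionally, $\gamma'$ is distributed as on the BSC with parameter $p'$. Hence $P_{\rm LP}(p')\geq\delta\Pr[\text{the margin fails}]$.

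b) Let $r'_i=1+\sigma\zeta_i/(1-\delta)$, so that $r_i=(1-\delta)r'_i+\delta$. If LP decoding succeeds on $r'$, then $r^Tz\geq\delta\|z\|_1$ for all $z\in\cP$. Thus $0$ has margin $\delta/\rho$ for $r/\rho$. The running time is $O(d_vn\rho^2\delta^{-2}\log^3(n\rho/\delta))$, and the $q$th moment of $\rho$ is $O(\log^{q/2}n)$ for each fixed $q$.

c) Let $\cE$ be the set of errors, and let $z\in\cP\setminus\{0\}$. Enlarge $\cE$ to a set $\cE'$ of size $\tau$ by adding the positions of the largest entries of $z$ outside $\cE$. LP decoding corrects $\cE'$, so the entries of $z$ outside $\cE'$ sum to more than $\|z\|_1/2$. The largest of them, and hence every added entry, is at least $\|z\|_1/(2n)$. At least $\delta n$ positions were added, so
\[
\gamma^Tz\geq2\sum_{i\in\cE'\setminus\cE}z_i\geq\delta\|z\|_1 .
\]
\end{IEEEproof}

The \emph{LP threshold} of a sequence of codes, or of code ensembles, is the supremum of the noise levels at which the probability of LP failure tends to zero. The bounds in a) and b) hold code by code, so they can be averaged over an ensemble. Below the threshold, we can choose a constant $\delta$ for which their right-hand sides tend to one.

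\begin{corollary}\label{cor:threshold}
Consider any sequence of LDPC codes or ensembles with bounded variable degrees and check degrees at least three. At every noise level below its LP threshold, Algorithm \ref{alg:decode} outputs the transmitted codeword, with a certificate of LP and ML optimality, with probability tending to one. It takes $O(n\log^3n)$ time on the BSC and $O(n\log^4n)$ expected time on the AWGN channel.
\end{corollary}

\subsection{Arbitrary Received Words}
On the BSC, $\gamma^Tu$ and $\|u-w\|_1$ differ by a constant, so LP decoding asks for the point of $\cP$ closest to the received word $w$ in $\ell_1$ distance. The token algorithm solves this problem with a small \emph{relative} error, even when the optimum is fractional or not unique. This may be compared with the additive error $\epsilon n$ of \cite{Burshtein,Barman}.

\begin{theorem}\label{thm:approx}
For every $w\in\{0,1\}^n$ and $\epsilon\in(0,1]$, a point $u\in\cP$ with
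\[
\|u-w\|_1\leq(1+\epsilon)\min_{z\in\cP}\|z-w\|_1
\]
can be found in $O(d_vn\epsilon^{-2}\log^3(n/\epsilon))$ time.
\end{theorem}
\begin{IEEEproof}
If $w$ is a codeword, output it. Otherwise, let $z$ attain the minimum $D^*$, which is at least $1$ by Lemma \ref{lem:fold}a). Take $k=\lceil136/\epsilon\rceil$ and $g_i=(-1)^{w_i}$. Run $T=\lceil(24\Lambda/\epsilon)\ln(4n\Lambda)\rceil$ rounds from the central state, and output the iterate $u^t$ with the smallest $D_t=\|u^t-w\|_1$. Theorem \ref{thm:work} gives the running time.

Suppose that $D_t>(1+\epsilon)D^*$ for all $t<T$. For these $t$, we have
\[
g^T(u^t-z)=D_t-D^*\geq\epsilon D_t/2,\qquad 34\eta\|v^t\|_1\leq\epsilon D_t/4,\qquad \xi\leq\epsilon D_t/8.
\]
Put $\tilde\Psi^t=\Psi^t+(k+6)D^*$. Lemma \ref{lem:bounds} gives $1\leq D_t\leq\tilde\Psi^t\leq3\Lambda D_t$ for all $t$. By Lemma \ref{lem:step},
\[
\tilde\Psi^{t+1}\leq\tilde\Psi^t-\epsilon D_t/8\leq\big(1-\epsilon/(24\Lambda)\big)\tilde\Psi^t\qquad(t<T).
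\]
Since $\tilde\Psi^0\leq3\Lambda n$, it follows that $\tilde\Psi^T<1$, a contradiction.
\end{IEEEproof}

\subsection{Discussion}
It is natural to ask whether the margin in Theorem \ref{thm:main} can be dispensed with. The next result shows that this would give a nearly linear time algorithm for general linear feasibility. Its proof, in Appendix \ref{app:hard}, uses the encoding of linear systems by three-term additions that Pr\r{u}\v{s}a and Werner \cite{PW} applied to the local marginal polytope.

\begin{theorem}\label{thm:hard}
Given an integer matrix $M$ whose sparse binary encoding has length $N$, one can construct in $O(N)$ time a Tanner graph and an integer vector $\gamma$ with the following properties. All check degrees equal three, $d_v\leq6$, and $\|\gamma\|_\infty\leq6$. The all-zero codeword is the unique LP optimum if and only if $Mx=0$ has no nonzero solution $x\geq0$.
\end{theorem}

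Thus, certifying the success of LP decoding on arbitrary inputs is as hard as deciding the feasibility of an arbitrary bounded linear program. Corollary \ref{cor:threshold} shows that a channel operating below the LP threshold rarely produces such inputs.

\section{Conclusion}
We have shown that LP decoding can be performed exactly, with its ML certificate, in nearly linear time whenever the optimal codeword has a constant margin. For LDPC codes with bounded variable degrees and check degrees at least three, this covers all noise levels below the LP threshold on the BSC and the AWGN channel. Any lower bound on the LP threshold of such a family is therefore also a guarantee for a decoder whose cost is within a polylogarithmic factor of one iteration of message passing.

The results are asymptotic. We have not optimized the constants or simulated the algorithm, and we make no claim about its speed at practical block lengths. It remains open whether the logarithmic factors can be removed, and whether the bound can be made nearly linear in the number of edges for highly irregular graphs or graphs with checks of degree two. Extensions to nonbinary and generalized LDPC codes would also be of interest.

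\appendices
\section{Proof of Lemma \ref{lem:bounds}}\label{app:bounds}
Define
\[
D(z_i,u_i)=\Omega(z_i)-\Omega(u_i)-\Omega'(u_i)(z_i-u_i)=\kappa\int_{z_i}^{u_i}\frac{p-z_i}{\bar p}\,dp .
\]
The $i$th term of $\Phi$ is $D(z_i,u_i)+(\theta_i-\Theta(u_i))(z_i-u_i)$. By (\ref{track}), it differs from $D(z_i,u_i)$ by at most $6|u_i-z_i|$. Note that $D$ is unchanged if both arguments are reflected by $p\mapsto1-p$.

For the upper bound, we may assume by this symmetry that $z_i\leq u_i$. For $p\leq\frac12$, the integrand is at most $1$, so this part of the range contributes at most $\kappa(u_i-z_i)$. If $u_i>\frac12$, the part with $p>\frac12$ contributes at most
\[
(u_i-z_i)\,\kappa\int_{1/2}^{u_i}\frac{dp}{1-p}=(u_i-z_i)\,|\Theta(u_i)|\leq(L+1)(u_i-z_i).
\]
Summing over $i$ gives $\Psi\leq\Phi\leq(k+L+7)\|u-z\|_1=\Lambda\|u-z\|_1$.

For the lower bound, we may assume by the same symmetry that $w_i=0$. Using $\bar p\leq p$, and the inequality $\ln x\leq x/2$, we obtain, for either order of $z_i$ and $u_i$,
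\[
D(z_i,u_i)\geq\kappa\Big(u_i-z_i-z_i\ln\frac{u_i}{z_i}\Big)\geq\kappa\Big(\frac{u_i}2-z_i\Big).
\]
Here the logarithmic term is read as zero if $z_i=0$. Since $v_i\leq u_i$ and $9+34\eta\leq10$, the $i$th coordinate contributes to $\Psi$ at least
\[
\kappa\Big(\frac{u_i}2-z_i\Big)-6(u_i+z_i)-10u_i\geq u_i-(k+6)z_i ,
\]
where we used $34\leq\kappa\leq k$. Summing over $i$ completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:hard}}\label{app:hard}
Write each row of $Mx=0$ as an equality between two sums with positive integer coefficients, adding $x_1$ to both sides so that neither is empty. Expand the coefficients in binary, and introduce new variables for the repeated doublings and for the partial sums. This gives $O(N)$ equations, each of the form $p+q=r$ or $p=q$.

Give every occurrence of a variable its own copy, and join the copies of each variable in a chain of equalities. Finally, replace every equality $p=q$ by the two equations $p+\alpha=q$ and $q+\alpha'=p$, with new variables $\alpha$ and $\alpha'$. For nonnegative variables, these two equations are equivalent to $p=q$ and $\alpha=\alpha'=0$.

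We now have $O(N)$ equations $p+q=r$, each on three distinct variables, and each variable occurs in at most six of them. In a nonnegative solution, all variables are linear functions of $x$ with nonnegative coefficients. Hence this system has a nonzero nonnegative solution if and only if $Mx=0$ has one.

Form a Tanner graph with one variable node per variable and one check node per equation, and define $\gamma$ by
\[
\gamma^Tu=\sum_{\text{equations }p+q=r}(u_p+u_q-u_r).
\]
Each term is nonnegative on $\cP$ by Lemma \ref{lem:fold}a). So $0$ is optimal, and the optimal points are exactly the solutions of the system that lie in $\cP$. Conversely, every nonnegative solution of the system lies in $\cK$. After scaling it into $[0,\frac12]^n$, it lies in $\cP$ by Lemma \ref{lem:fold}b) with $h=0$. Thus $0$ is the only optimum if and only if it is the only nonnegative solution. \hfill$\blacksquare$

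\end{document}
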